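\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\renewcommand{\phi}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\setm}{\setminus}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Nploc}{N^{1,p}_{\rm loc}}
\newcommand{\uso}{\overline{s}_0}
\newcommand{\cp}{\operatorname{cap}_p}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title{A flux inequality and the sharp integrability\\
of $p$-harmonic Green functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small\textbf{Abstract}.
We give a short proof of the theorem of Bj\"orn, Bj\"orn and Lehrb\"ack on
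the integrability of $p$-harmonic Green functions and their gradients in
complete doubling metric spaces with a $p$-Poincar\'e inequality. The proof
rests on one first-variation inequality and Harnack's inequality, and uses
no capacity estimates. It removes the additional Poincar\'e inequality and
the restriction $t\ge1$ from the statement that the gradient is not in
$L^t$. The same method decides when the gradient is integrable at the
critical exponent.}

\medskip

\noindent{\small\emph{Key words and phrases}: doubling measure, first
variation, Green function, integrability, metric space, $p$-harmonic
function, Poincar\'e inequality, volume growth.}

\section{Introduction}

Bj\"orn--Bj\"orn--Lehrb\"ack~\cite{BBL} showed that the integrability of a
$p$-harmonic Green function, and of its gradient, can be read off from the
measure of small balls centred at the pole. Our purpose is to give a short
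and direct proof of their theorem, in a slightly stronger form.

The model is the fundamental solution $|x|^{(p-n)/(p-1)}$ of the $p$-Laplace
equation in $\R^n$, $1<p<n$. It is locally in $L^\tau$ exactly when
$\tau<n(p-1)/(n-p)$, and its gradient is locally in $L^t$ exactly when
$t<n(p-1)/(n-1)$. In a metric space its role is taken by the
\emph{singular functions} of Definition~\ref{def-sing}, among which are the
Green functions, and $|\nabla u|$ is replaced by the minimal $p$-weak upper
gradient $g_u$.

\medskip

\emph{Except in Section~\ref{sect-cap}, $X$ is a complete metric space with a
doubling measure $\mu$ and a $p$-Poincar\'e inequality, where $1<p<\infty$.
A point $x_0\in X$ is fixed, and $B_r$ stands for $B(x_0,r)$.}

\medskip

The substitute for the dimension $n$ is
\[
 \uso=\inf\Bigl\{s>0:\inf_{0<r\le1}r^{-s}\mu(B_r)>0\Bigr\},
\]
which is finite by doubling. For $p\le\uso$ the critical exponents are
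\[
 \tau_p=\frac{\uso(p-1)}{\uso-p}\quad(\tau_p=\infty\text{ if }p=\uso)
 \qquad\text{and}\qquad t_p=\frac{\uso(p-1)}{\uso-1}.
\]

\begin{thm}\label{thm-main}
Suppose that $C_p(\{x_0\})=0$, and let $u$ be a singular function with
singularity at $x_0$ in a bounded domain $\Om$. Then
\begin{enumerate}
\item\label{m-a} $u$ is unbounded and $p\le\uso$;
\item\label{m-b} $u\in L^\tau(\Om)$ when $0<\tau<\tau_p$;
\item\label{m-c} $u\notin L^\tau(\Om)$ when $\tau>\tau_p$;
\item\label{m-d} $g_u\in L^t(\Om)$ when $0<t<t_p$;
\item\label{m-e} for $p=\uso$, we have $g_u\in L^t(\Om)$ exactly when $0<t<p$;
\item\label{m-f} $g_u\notin L^t(\Om)$ when $t>t_p$.
\end{enumerate}
\end{thm}

This is \cite[Theorem~1.1]{BBL}, except that \ref{m-f} is proved there under
two further assumptions: $t\ge1$, and a $t$-Poincar\'e inequality at $x_0$.
Integrability in smaller ranges was obtained earlier by
Danielli--Garofalo--Marola~\cite{DGM} and, for all superharmonic functions,
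by Kinnunen--Martio~\cite{KM03}.

The proof in \cite{BBL} goes through capacities. It combines the comparison
$u(x)\simeq\cp(B_{d(x,x_0)},\Om)^{1/(1-p)}$ from \cite{BBLGreen}, a
two-sided estimate for the capacity of annuli, a Caccioppoli inequality for
superminimizers, and lower bounds for $t$-capacities from \cite{BBLcap}. The
last ingredient is responsible for the extra assumptions in \ref{m-f}.

We replace all of these by the \emph{flux inequality}
\begin{equation}\label{eq-flux}
 \frac1k\int_{\{u<k\}}g_u^p\,d\mu\le\int_\Om g_u^{p-1}g_\phi\,d\mu,
\end{equation}
valid for every $k>0$ and every cut-off function $\phi$ which equals $1$
near $x_0$. Taking for $\phi$ a truncation of $u$ shows that the energy of
$u$ is spread uniformly over its levels. With the Poincar\'e and Harnack
inequalities this bounds $u$ from above, and gives \ref{m-a} and \ref{m-b}.
Taking for $\phi$ a function of $d(\,\cdot\,,x_0)$ gives \ref{m-f} at once.
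A single use of H\"older's inequality then turns \ref{m-b} into \ref{m-d},
and \ref{m-f} into \ref{m-c}.

A little more work gives the following complement.

\begin{thm}\label{thm-border}
Let $u$ be as in Theorem~\ref{thm-main}.
\begin{enumerate}
\item\label{b-a} If $p-1\le t\le p$, then $g_u\in L^t(\Om)$ if and only if
\begin{equation}\label{eq-crit}
 \int_0^1\biggl(\frac{\rho}{\mu(B_\rho)}\biggr)^{t/(p-1)-1}d\rho<\infty.
\end{equation}
\item\label{b-b} For $x$ near $x_0$, with constants that may depend on $u$,
\[
 u(x)\simeq\int_{d(x,x_0)}^1
 \biggl(\frac{\rho}{\mu(B_\rho)}\biggr)^{1/(p-1)}d\rho.
\]
\end{enumerate}
\end{thm}

Part \ref{b-b} is contained in \cite[Section~7]{BBL}, while \ref{b-a}
appears to be new. For $t=t_p$ the exponent in \eqref{eq-crit} is
$1/(\uso-1)$, so the criterion does not involve $p$. This was observed for
radial weights in \cite[Section~11]{BBL}, where the general case was left
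open.

Most of the individual steps have precedents. In $\R^n$, \eqref{eq-flux}
comes from testing the equation with $\phi$ and with $\min\{u,k\}$. The
uniform distribution of energy is a form of the superlevel set identities
in \cite[Sections~3 and~9]{BBLGreen}, which were also found by
differentiating the energy. An inequality of the type \eqref{eq-flux} for
extremal functions of moduli is used by
Lohvansuu--Rajala~\cite[Lemma~5.2]{LR}. Lemma~\ref{lem-holder} is the
classical H\"older argument, as in \cite[Theorem~5.6]{KM03} and
\cite[Theorem~8.2]{BBL}. Lemma~\ref{lem-step} is a truncation argument in
the manner of De Giorgi and Maz'ya, and chains of medians were recently used
for fractional capacities of annuli by Agarwal~\cite{Ag}. What we add is the
observation that \eqref{eq-flux} holds without an equation and makes the
capacity estimates unnecessary.

Section~\ref{sect-prelim} fixes the definitions and states the quoted
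results. The whole proof of Theorem~\ref{thm-main} is in
Sections~\ref{sect-flux}--\ref{sect-int}. The remaining two sections are
not needed for it: Theorem~\ref{thm-border} is proved in
Section~\ref{sect-border}, and in Section~\ref{sect-cap} we note that the
method also yields the capacity estimate of \cite{BBL}, under a weaker
Poincar\'e inequality.

\section{Preliminaries}\label{sect-prelim}

Our conventions are those of \cite{BBL}, and the basic facts below can be
found in Bj\"orn--Bj\"orn~\cite[Chapters~1--4]{BB}. The space $X$ has more
than one point, and $\mu$ is a complete Borel measure which is positive and
finite on balls. Balls are open.

A measurable $g\ge0$ is a \emph{$p$-weak upper gradient} of $v$ if
$|v(x)-v(y)|\le\int_\gamma g\,ds$ for all rectifiable curves $\gamma$
outside a family of zero $p$-modulus, where $x$ and $y$ are the endpoints
of $\gamma$. The \emph{Newtonian space} $\Np(X)$ consists of the everywhere
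defined $v\in L^p(X)$ having such a $g$ in $L^p(X)$, and $g_v$ is the a.e.\
smallest one. For open $U$, the space $\Nploc(U)$ is defined by
localization, and $\Np_0(U)$ consists of those $v\in\Np(X)$ which vanish
outside $U$. These spaces are vector lattices, $g_v$ is unchanged by
restriction to open subsets, and a.e.
\[
 g_{v+w}\le g_v+g_w,\qquad g_{cv}=|c|g_v,\qquad
 g_v=g_w\text{ on any set where $v-w$ is constant}.
\]
If $v$ is $L$-Lipschitz, then $g_v\le L$. The \emph{Sobolev capacity}
$C_p(E)$ is the infimum of $\int_X(|v|^p+g_v^p)\,d\mu$ over all
$v\in\Np(X)$ with $v\ge1$ on $E$. A set of zero capacity has zero measure,
and changing $v$ on it affects neither membership in $\Np(X)$ nor $g_v$.

Doubling means that $\mu(2B)\le C\mu(B)$ for all balls $B$. We use the
$p$-Poincar\'e inequality only through its consequence
\begin{equation}\label{eq-PI}
 \frac1{\mu(B)}\int_B|v-v_B|\,d\mu
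 \le Cr\biggl(\frac1{\mu(B)}\int_Xg_v^p\,d\mu\biggr)^{1/p},
 \qquad v\in\Np(X),
\end{equation}
where $B$ has radius $r$ and $v_B$ is the mean of $v$ over $B$. In
particular, $v$ is a.e.\ constant if $g_v=0$ a.e. Our assumptions imply that
$X$ is connected and that closed bounded sets are compact. Hence functions
in $\Nploc(X)$ with bounded support belong to $\Np(X)$.

A continuous real-valued $v\in\Nploc(U)$ is \emph{$p$-harmonic} in $U$ if
\begin{equation}\label{eq-min}
 \int_{\{\psi\ne0\}}g_v^p\,d\mu\le\int_{\{\psi\ne0\}}g_{v+\psi}^p\,d\mu
 \quad\text{for all }\psi\in\Np_0(U).
\end{equation}
\emph{Superharmonic} functions are the lower semicontinuous functions
$U\to(-\infty,\infty]$, not identically $\infty$ in any component, which
obey the comparison principle with respect to $p$-harmonic functions; see
\cite[Chapter~9]{BB}. For Theorem~\ref{thm-main} we need two standard
results from nonlinear potential theory.

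\begin{thm}\label{thm-quoted}
\begin{enumerate}
\item\label{q-a} \textup{(Harnack's inequality, \cite{KS} and
\cite[Theorem~8.12]{BB})} There are $C_H,\Lambda\ge1$ such that
$\sup_Bv\le C_H\inf_Bv$ whenever $B$ is a ball and $v\ge0$ is $p$-harmonic
in $\Lambda B$.
\item\label{q-b} \textup{(\cite[Corollary~7.8]{KM02} or
\cite[Corollary~9.6]{BB})} A bounded superharmonic function in $U$ belongs
to $\Nploc(U)$.
\end{enumerate}
\end{thm}

The self-improvement of the Poincar\'e inequality, due to
Keith--Zhong~\cite{KZ}, enters this paper only through the proofs of such
quoted results.

\begin{deff}[{\cite[Definition~1.1]{BBLGreen}}]\label{def-sing}
Let $\Om\ni x_0$ be a bounded domain and let $u\colon\Om\to(0,\infty]$ be
extended by zero to $X$. We call $u$ a \emph{singular function} with
singularity at $x_0$ if it is superharmonic in $\Om$ and $p$-harmonic in
$\Om\setm\{x_0\}$, and
\[
 u(x_0)=\sup_\Om u,\qquad \inf_\Om u=0,\qquad u\in\Nploc(X\setm\{x_0\}).
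\]
\end{deff}

Green functions are singular functions with a particular normalization, so
they need no separate treatment. The gradient $g_u$ is taken in
$X\setm\{x_0\}$.

The constants in $\lesssim$, $\gtrsim$ and $\simeq$ may depend on $X$, on
the exponents, on $u$ and on other fixed data, but never on the variable
points, levels or indices.

\section{The flux inequality}\label{sect-flux}

\emph{In Sections~\ref{sect-flux}--\ref{sect-border}, $u$ is as in
Theorem~\ref{thm-main}, $g=g_u$ and $u_k=\min\{u,k\}$ for $k>0$.}

\medskip

Note that $g=0$ a.e.\ outside $\Om$ and that $g\in L^p(X\setm B_r)$ for all
$r>0$. In $\Om\setm\{x_0\}$ the function $u$ is positive and continuous with
infimum $0$, so neither $u$ nor any $u_k$ is a.e.\ constant.

\begin{lem}\label{lem-max}
\begin{enumerate}
\item\label{x-a} $\lim_{x\to x_0}u(x)=u(x_0)=\infty$.
\item\label{x-b} If $B_{2r}\subset\Om$, $M\ge0$ and $u\le M$ in
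$B_{2r}\setm B_r$, then $u\le M$ in $X\setm B_r$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $w\in\Np_0(\Om\setm\{x_0\})$ and that $u-w$ is constant on
$\{w\ne0\}$. Then \eqref{eq-min} with $\psi=-w$ gives
$\int_Xg_w^p\,d\mu=\int_{\{w\ne0\}}g^p\,d\mu=0$, so $w$ is a.e.\ constant.

\ref{x-a} If $u$ were bounded, then $u\in\Np(X)$ by
Theorem~\ref{thm-quoted}\,\ref{q-b}. As $C_p(\{x_0\})=0$, we could take
$w=u\chi_{X\setm\{x_0\}}$, and $u$ would be a.e.\ constant. So
$u(x_0)=\sup u=\infty$, and lower semicontinuity gives the limit.

\ref{x-b} Take $w=(u-M)_+\chi_{X\setm B_r}$, which belongs to
$\Np_0(\Om\setm\{x_0\})$ because it vanishes in $B_{2r}$. Then $w=0$ a.e.,
and the claim follows by continuity.
\end{proof}

By \ref{x-a}, $u_k$ is constant near $x_0$. Hence $u_k\in\Np_0(\Om)$, with
$g_{u_k}=g\chi_{\{u<k\}}$. The next result is the heart of the proof.

\begin{prop}\label{prop-flux}
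There is $\Phi\in(0,\infty)$ such that
\[
 \frac1k\int_{\{u<k\}}g^p\,d\mu=\Phi\le\int_\Om g^{p-1}g_\phi\,d\mu
\]
for all $k>0$ and all bounded $\phi\in\Np_0(\Om)$ which equal $1$ near $x_0$.
\end{prop}

\begin{proof}
The function $\psi=\phi-u_k/k$ belongs to $\Np_0(\Om\setm\{x_0\})$. For
$0<\eps<k$, the identity
$u+\eps\psi=(u-u_k)+(1-\eps/k)u_k+\eps\phi$ shows that
\[
 g_{u+\eps\psi}\le g+\eps G\quad\text{a.e.},\qquad\text{where }
 G=g_\phi-\frac gk\chi_{\{u<k\}}.
\]
Choose $r$ so that $\phi=1$ and $u>k$ in $B_r$. Then $\psi=0$ and $G=0$
a.e.\ in $B_r$, while $g,G\in L^p(\Om\setm B_r)$. Since $g_{u+\eps\psi}=g$
a.e.\ on $\{\psi=0\}$, it follows from \eqref{eq-min} that
\[
 \int_{\Om\setm B_r}g^p\,d\mu\le\int_{\Om\setm B_r}(g+\eps G)^p\,d\mu.
\]
Differentiating at $\eps=0$, by dominated convergence, we get
$\int_\Om g^{p-1}G\,d\mu\ge0$. This is \eqref{eq-flux}.

For $\phi=u_l/l$, the right-hand side of \eqref{eq-flux} is
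$l^{-1}\int_{\{u<l\}}g^p\,d\mu$. Interchanging $k$ and $l$ shows that this
number does not depend on $l$. It is finite and positive, since $u_l$ belongs
to $\Np(X)$ and is not a.e.\ constant.
\end{proof}

After multiplying $u$ by a constant, \emph{we assume from now on that
$\Phi=1$}. Then $u$ maps the measure $g^p\,d\mu$ to Lebesgue measure on
$[0,\infty)$, that is,
\begin{equation}\label{eq-energy}
 \int_\Om f(u)g^p\,d\mu=\int_0^\infty f(k)\,dk
 \quad\text{for all Borel functions }f\ge0.
\end{equation}

Fix $0<R\le1$ with $B_R\subset\Om$ and $B_R\ne X$. For $j=0,1,\ldots$\,, let
\begin{equation}\label{eq-notation}
 r_j=2^{-j}R,\quad B^j=B_{r_j},\quad A_j=B^j\setm B^{j+1},\quad
 V_j=\mu(B^j),\quad h_j=\biggl(\frac{r_j^p}{V_j}\biggr)^{1/(p-1)}.
\end{equation}

\begin{cor}\label{cor-lower}
If $t\ge p-1$ and $\theta=t/(p-1)$, then
$\int_{A_j}g^t\,d\mu\ge r_{j+1}^\theta V_j^{1-\theta}$ for all $j$.
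\end{cor}

\begin{proof}
The cut-off function $\phi_j=\min\{1,(2-d(\,\cdot\,,x_0)/r_{j+1})_+\}$
satisfies $g_{\phi_j}\le\chi_{A_j}/r_{j+1}$. Proposition~\ref{prop-flux} and
H\"older's inequality give
\[
 r_{j+1}\le\int_{A_j}g^{p-1}\,d\mu
 \le\biggl(\int_{A_j}g^t\,d\mu\biggr)^{1/\theta}V_j^{1-1/\theta}.\qedhere
\]
\end{proof}

\section{A pointwise upper bound}\label{sect-upper}

We follow a quantile of $u$ along the balls $B^j$. Given $0<\delta<1$, a
function $v\ge0$ and a ball $B$, put
\[
 m_v(B)=\sup\{a:\mu(B\cap\{v\ge a\})\ge\delta\mu(B)\}.
\]
This is finite if $v<\infty$ a.e.

\begin{lem}\label{lem-step}
Let $v=u$, or let $0\le v\in\Np(X)$. If $B$ is a ball of radius $r$ and
$m_v(B)<a<b<m_v(\tfrac12B)$, then
\[
 (b-a)^p\lesssim\frac{r^p}{\mu(B)}\int_{\{a<v<b\}}g_v^p\,d\mu.
\]
\end{lem}

\begin{proof}
The function $w=\min\{v,b\}-\min\{v,a\}$ equals $0$ on a subset of $B$ with
measure at least $(1-\delta)\mu(B)$, and equals $b-a$ on a subset of $B$ with
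measure at least $\delta\mu(\frac12B)\gtrsim\mu(B)$. On one of these sets
$|w-w_B|\ge\frac12(b-a)$. Now apply \eqref{eq-PI} to $w$, noting that
$g_w=g_v\chi_{\{a<v<b\}}$.
\end{proof}

\begin{prop}\label{prop-upper}
For all $n\ge0$ we have $u\lesssim H_n:=\sum_{j=0}^nh_j$ in $X\setm B^{n+1}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-max}\,\ref{x-b}, it is enough to prove the bound for
$x\in A_{n+1}$. Let $B=B(x,r_{n+2}/\Lambda)$. Then
$\Lambda B\subset B^n\setm\{x_0\}$, so $u\ge u(x)/C_H$ in $B$ by Harnack's
inequality. By doubling, $\mu(B)\ge\delta V_n$ for some $0<\delta<1$
independent of $x$ and $n$. With this $\delta$ and $m_j=m_u(B^j)$, we thus
have
\begin{equation}\label{eq-harnack}
 u(x)\le C_Hm_n\quad\text{for }x\in A_{n+1}.
\end{equation}
If $m_j<a<b<m_{j+1}$, then Lemma~\ref{lem-step} and \eqref{eq-energy} give
$(b-a)^p\lesssim h_j^{p-1}(b-a)$. Hence $m_{j+1}-m_j\lesssim h_j$ for all
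$j$, and summing yields $m_n\lesssim m_0+H_n\lesssim H_n$.
\end{proof}

\section{Integrability of Green functions and their gradients}\label{sect-int}

\begin{lem}\label{lem-holder}
If $u\in L^\tau(\Om)$, $0<\tau<\infty$, then $g\in L^t(\Om)$ for
$0<t<p\tau/(\tau+1)$.
\end{lem}

\begin{proof}
Let $\beta=\tau(p-t)/t>1$. By H\"older's inequality,
\[
 \int_\Om g^t\,d\mu
 \le\biggl(\int_\Om\frac{g^p\,d\mu}{(1+u)^\beta}\biggr)^{t/p}
 \biggl(\int_\Om(1+u)^\tau\,d\mu\biggr)^{1-t/p},
\]
and the first integral on the right equals $1/(\beta-1)$ by
\eqref{eq-energy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $s>\uso$ and $s\ge p$, and choose $s'<s$ such that
$V_j\gtrsim r_j^{s'}$. For $j\le n$,
\[
 h_j^{p-1}=r_j^pV_j^{-p/s}V_j^{p/s-1}\lesssim r_j^{p(1-s'/s)}V_n^{p/s-1}.
\]
Summing a geometric series in Proposition~\ref{prop-upper}, we obtain
\begin{equation}\label{eq-power}
 u\le CV_n^{-(s-p)/(s(p-1))}\quad\text{in }X\setm B^{n+1},
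 \quad n=0,1,\ldots.
\end{equation}

\ref{m-a} By Lemma~\ref{lem-max}, $u(x)\to\infty$ as $x\to x_0$. If
$\uso<p$, then \eqref{eq-power} with $s=p$ would contradict this.

\ref{m-b} Choose $s>\uso$ so that $\sigma:=s(p-1)/(s-p)>\tau$. Since
$V_n\to0$, for each large $k$ there is a largest $n$ with
$CV_n^{-1/\sigma}\le k$. Then $\{u>k\}\subset B^{n+1}$ by \eqref{eq-power},
and so
\[
 \mu(\{u>k\})\le V_{n+1}\le(C/k)^\sigma.
\]
As $\mu(\Om)<\infty$, it follows that $u\in L^\tau(\Om)$.

\ref{m-d} This follows from \ref{m-b} and Lemma~\ref{lem-holder}, because
$p\tau/(\tau+1)\to t_p$ as $\tau\to\tau_p$.

\ref{m-e} Here $t_p=p$, and $\int_\Om g^p\,d\mu=\infty$ by
\eqref{eq-energy}. Together with \ref{m-d} this gives the claim.

\ref{m-f} Let $t_p<t<\infty$, so that $\theta=t/(p-1)>\uso/(\uso-1)>1$. If
$g\in L^t(\Om)$, then Corollary~\ref{cor-lower} gives
$r_j^\theta V_j^{1-\theta}\lesssim1$. Thus
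$\mu(B_r)\gtrsim r^{\theta/(\theta-1)}$ for $r=r_j$, and hence for all
$0<r\le1$. This is impossible, since $\theta/(\theta-1)<\uso$.

\ref{m-c} If $u\in L^\tau(\Om)$ with $\tau_p<\tau<\infty$, then
$p\tau/(\tau+1)>t_p$, and Lemma~\ref{lem-holder} contradicts \ref{m-f}.
\end{proof}

\section{The borderline case and the lower bound}\label{sect-border}

For Theorem~\ref{thm-border}\,\ref{b-b} we also quote the weak Harnack
inequality: there are $q>0$ and $C,\Lambda'\ge1$ such that
\begin{equation}\label{eq-weak}
 \biggl(\frac1{\mu(B)}\int_Bv^q\,d\mu\biggr)^{1/q}\le C\inf_Bv
\end{equation}
if $v\ge0$ is superharmonic in $\Lambda'B$. This is
\cite[Theorem~8.10]{BB}, applied to the truncations of $v$.

\begin{proof}[Proof of Theorem~\ref{thm-border}]
Let $M_n=\sup_{A_n}u$. By Lemma~\ref{lem-max}\,\ref{x-b}, $u\le M_n$ in
$A_0\cup\dots\cup A_n$. Corollary~\ref{cor-lower} with $t=p$,
\eqref{eq-energy} and Proposition~\ref{prop-upper} therefore give
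\begin{equation}\label{eq-two}
 H_n\lesssim\sum_{j=0}^n\int_{A_j}g^p\,d\mu\le M_n\lesssim H_n.
\end{equation}

\ref{b-a} Let $\theta=t/(p-1)$. By doubling, \eqref{eq-crit} holds if and
only if $S:=\sum_jr_j^\theta V_j^{1-\theta}<\infty$. If $g\in L^t(\Om)$,
then $S<\infty$ by Corollary~\ref{cor-lower}. For $t=p$ we have
$S=\lim_nH_n=\infty$, as $u$ is unbounded, so there is nothing more to prove.

Let $t<p$ and $S<\infty$. Since $X$ is connected and $B_R\ne X$, there is a
point at distance $\frac34r_j$ from $x_0$. So $A_j$ contains a ball of radius
$\frac14r_j$, and by doubling $V_{j+1}\le cV_j$ for some fixed $c<1$. Using
H\"older's inequality, \eqref{eq-two} and
$H_n^{t/p}\le\sum_{j\le n}h_j^{t/p}$, we get
\[
 \int_{B^0}g^t\,d\mu\lesssim\sum_{n=0}^\infty H_n^{t/p}V_n^{1-t/p}
 \le\sum_{j=0}^\infty h_j^{t/p}\sum_{n=j}^\infty V_n^{1-t/p}
 \lesssim\sum_{j=0}^\infty h_j^{t/p}V_j^{1-t/p}=S.
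\]
As $g\in L^p(\Om\setm B^0)$, it follows that $g\in L^t(\Om)$.

\ref{b-b} Let $n\ge1$ be so large that $\Lambda'B^{n-1}\subset\Om$. By
\eqref{eq-harnack}, $M_n\lesssim m_{n-1}$, while \eqref{eq-weak} and
Chebyshev's inequality give $m_{n-1}\lesssim\inf_{B^{n-1}}u$. Hence
$u\simeq M_n\simeq H_n$ in $A_n$. By doubling, $H_n$ is comparable to the
integral in the statement when $x\in A_n$.
\end{proof}

\section{Capacity estimates for annuli}\label{sect-cap}

\emph{In this section $X$ need not be complete, and doubling and the
Poincar\'e inequality are assumed only as stated.}

\medskip

The capacity $\cp(B_r,B_R)$ is the infimum of $\int_Xg_v^p\,d\mu$ over all
$v\in\Np_0(B_R)$ with $0\le v\le1$ and $v=1$ in $B_r$. The estimate below is
proved in \cite[Theorem~4.2]{BBL} under a $p_0$-Poincar\'e inequality with
$p_0<p$. Lemma~\ref{lem-step} shows that the exponent $p$ suffices. The upper
bound is standard, cf.\ \cite[Lemma~2.6]{HKM}.

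\begin{thm}
Let $0<2r\le R$, $\xi\ge2$ and $\gamma>1$. Suppose that
$\mu(B_{\xi R})\ge\gamma\mu(B_R)$, and that every ball $B=B_\rho$ with
$\rho\le\xi R$ satisfies \eqref{eq-PI} and $\mu(B)\le C\mu(\frac12B)$. Then,
with constants depending only on $p$, $\xi$, $\gamma$ and $C$,
\[
 \cp(B_r,B_R)\simeq I^{1-p},\quad\text{where }
 I=\int_r^R\biggl(\frac{\rho}{\mu(B_\rho)}\biggr)^{1/(p-1)}d\rho.
\]
\end{thm}

\begin{proof}
Use the notation \eqref{eq-notation} with the present $R$, and let $n\ge1$ be
the largest integer with $r_n\ge r$. By doubling,
$H:=\sum_{j<n}h_j\simeq I$. With $\phi_j$ as in the proof of
Corollary~\ref{cor-lower}, the function $H^{-1}\sum_{j<n}h_j\phi_j$ is
admissible and has energy at most $2^pH^{1-p}$. This is the upper bound.

For the lower bound, use \eqref{eq-notation} with $\xi R$ in place of $R$,
and let $n$ be the smallest integer with $r_n\le r$. Again
$\sum_{j<n}h_j\simeq I$ by doubling. Let $v$ be admissible, fix
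$1/\gamma<\delta<1$, and put $k_j=\max_{i\le j}m_v(B^i)$. Then $k_0=0$,
because $\mu(B_R)<\delta V_0$, and $k_n=1$. If $k_j<a<b<k_{j+1}$, then
$m_v(B^j)<a<b<m_v(B^{j+1})$. The proof of Lemma~\ref{lem-step} uses only our
assumptions on the ball $B^j$, so
\[
 1=\sum_{j<n}(k_{j+1}-k_j)
 \lesssim\sum_{j<n}h_j^{1-1/p}
 \biggl(\int_{\{k_j<v<k_{j+1}\}}g_v^p\,d\mu\biggr)^{1/p}
 \lesssim I^{1-1/p}\biggl(\int_Xg_v^p\,d\mu\biggr)^{1/p},
\]
by H\"older's inequality and the disjointness of the sets of integration.
\end{proof}

\end{document}
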